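\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vp}{\varphi}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\title{An Elementary Proof of the Efficiency Bound\\ for Semi-Supervised Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Euclidean parameter is to be estimated from $n$ labeled pairs and $N$
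unlabeled covariates. Xu, Witten and Shojaie (2025) found the efficient influence
function and the efficiency bound for this problem by developing an efficiency theory
for two independent samples. We give a short, self-contained proof of their theorem.
We regard an estimator as a function of $n+N$ i.i.d.\ pairs that ignores $N$ of the
labels. Two inner products of root densities then determine its covariance with every
score, and the bound follows by expanding a square. The proof does not use local
asymptotic normality, contiguity, Le Cam's lemmas or the convolution theorem. It needs
no additional assumptions, and it covers regular estimators that are not asymptotically
linear.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $Z=(X,Y)$ have distribution $\bP^*=\bP^*_X\bP^*_{Y\mid X}$. In the \emph{ordinary
semi-supervised} (OSS) setting of \citet{xu2025}, the data are
\[
\sD_n=(Z_1,\dots,Z_n,\;X_{n+1},\dots,X_{n+N}),
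\]
where all entries are independent, $Z_i\sim\bP^*$ and $X_i\sim\bP^*_X$. The truth lies in
a dominated model whose two factors vary independently,
\begin{equation}
\label{eq:model}
\sP=\{\bP_X\bP_{Y\mid X}:\ \bP_X\in\sP_X,\ \bP_{Y\mid X}\in\sP_{Y\mid X}\},
\end{equation}
and the target is $\theta^*=\theta(\bP^*)$ for a functional $\theta:\sP\to\bR^p$.
Throughout, $n\to\infty$ and $N/(n+N)\to\gamma\in(0,1)$.

Let $\vp$ be the efficient influence function for labeled data alone. The central
result of \citet[Theorem~4.1]{xu2025} is that the unlabeled data reduce the efficiency
bound from $\Var[\vp(Z)]$ to
\[
\Var[\vp(Z)]-\gamma\,\Var\{\E[\vp(Z)\mid X]\}.
\]
We show that this result can be proved directly from the definitions.

\subsection{Main results}

\begin{enumerate}
\item We prove the theorem in its original generality (Theorem~\ref{thm:main}). The
models $\sP_X$ and $\sP_{Y\mid X}$ are arbitrary, the set of scores need not be linear or
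convex, and scores need only two moments.
\item The argument rests on two lemmas about a single sub-model, each proved here in a
paragraph. Beyond these, it uses only basic facts about $L^2$ and weak convergence, and
the ordinary central limit theorem.
\item The same calculation bounds the asymptotic variance of every regular estimator,
and shows that attaining the bound forces asymptotic linearity. The original theorem
assumes asymptotic linearity.
\end{enumerate}

\subsection{Related literature}

The proof in \citet{xu2025} follows \citet{bickel2001}. It establishes local asymptotic
normality (LAN) for the two samples, quotes a decomposition of the tangent space of
\eqref{eq:model}, computes the two-sample tangent space, and lifts a gradient to the
two-sample problem and projects it. Le Cam's third lemma then connects gradients to
estimators. General tools for passing from LAN to efficiency bounds with non-i.i.d.\
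data are given by \citet{mcneney2000}.

When labels are missing independently at random, the corresponding formula belongs to
the theory of \citet{robins1994}; see \citet{li2023} and \citet{graham2024} for
extensions to data fusion. The closest recent work is \citet{chiba2026}. They transfer
the missing-data theory to dependent survey designs, including sampling without
replacement, which is the OSS design with the labeled units placed at random. Their
proof uses LAN, a projection and a convolution theorem, and assumes that the scores
with four moments form a dense linear subspace of the tangent space. For particular
targets, \citet{vdl2026} give the two-sample bound for a mean, and \citet{kim2024} give
minimax bounds for U-statistics.

Our ingredients have classical sources. Lemma~\ref{lem:marginal} is a case of the
preservation of quadratic mean differentiability under loss of information
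\citep{lecam1988,bickel1993}. Lemma~\ref{lem:product} is a version, for growing sample
size, of the rule for differentiating an expectation in such a model
\citep[Chapter~I]{ibragimov1981}. Its treatment of root densities as unit vectors is in
the style of \citet{pollard1997}. The identity \eqref{eq:cov} is an infinitesimal form
of the relation behind the characteristic-function proof of the convolution theorem
\citep[Chapter~2]{bickel1993}, and our last step is the Cram\'er--Rao argument. For
i.i.d.\ data, the variance bound for all regular estimators is Theorem~25.20 of
\citet{vdv1998}. Our contribution is to combine these ideas into a direct proof that
needs no asymptotic theory of likelihood ratios.

\subsection{Notation}

Unmarked expectations and variances are taken under $\bP^*$. For an integrable function
$s(z)$, write $\bar s(x)=\E[s(Z)\mid X=x]$. We write $L^2_0$ for the square-integrable
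functions with mean zero, $\wto$ for weak convergence, and $A\succeq B$ when $A-B$ is
positive semi-definite. Put
\[
m=n+N,\qquad \kappa=\lim\frac Nn=\frac{\gamma}{1-\gamma},\qquad
\lambda=\lim\frac mn=\frac1{1-\gamma}.
\]

\subsection{Organization of the paper}

Section~\ref{sec:overview} recalls the definitions for labeled data.
Section~\ref{sec:oss} states the theorem and the two lemmas, and
Section~\ref{sec:discussion} comments on the scope of the argument. The theorem is
proved in Appendix~\ref{app:main} and the lemmas in Appendix~\ref{app:lemmas}.

\section{Overview of semiparametric efficiency theory}
\label{sec:overview}

Fix a probability measure $\nu$ dominating $\sP$. For a sub-model $\{\bP_t\}\subset\sP$
with $\bP_0=\bP^*$, let $\xi_t=(d\bP_t/d\nu)^{1/2}$ and $\xi=\xi_0$. We call the
sub-model a \emph{path} with \emph{score} $s\in L^2_0(\bP^*)$ if it is differentiable in
quadratic mean:
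\begin{equation}
\label{eq:dqm}
\xi_t=\xi+\tfrac t2\,s\xi+o(t)\quad\text{in }L^2(\nu),\qquad t\to0.
\end{equation}
This property does not depend on the dominating measure. Paths are the one-dimensional
regular parametric sub-models of \citet{xu2025}.

The \emph{tangent space} $\sT$ is the closed linear span of the scores in $L^2_0(\bP^*)$.
The \emph{efficient influence function} of $\theta$ is the function $\vp$, with all $p$
components in $\sT$, such that along every path
\begin{equation}
\label{eq:pathwise}
\theta(\bP_t)=\theta^*+t\,\E[\vp s]+o(t).
\end{equation}

\section{The ordinary semi-supervised setting}
\label{sec:oss}

\subsection{Semiparametric efficiency lower bound}

The following definitions are those of \citet{xu2025}. For mean-zero, square-integrable
functions $a(z)$ and $b(x)$, let
\[
L_n(a,b)=\frac1{\sqrt n}\sum_{i=1}^n a(Z_i)+\frac1{\sqrt N}\sum_{i=n+1}^{m}b(X_i).
\]
By the central limit theorem, $L_n(a,b)\wto N(0,\Var[a]+\Var[b])$.

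\begin{definition}[Regularity and asymptotic linearity]
An estimator $\hat\theta=\hat\theta(\sD_n)$ is \emph{regular}, with limit $V$, if
$\sqrt n\{\hat\theta-\theta(\bP_{h/\sqrt n})\}\wto V$ under $\bP_{h/\sqrt n}$ for every
path and every $h\in\bR$. It is \emph{asymptotically linear}, with \emph{influence
function} $(a,b)$, if $\sqrt n(\hat\theta-\theta^*)=L_n(a,b)+o_p(1)$ under $\bP^*$.
\end{definition}

\begin{definition}[Efficient influence function in the OSS setting]
Give pairs $(a,b)$ the inner product $\E[aa']+\E[bb']$. A path with score $s$ has
\emph{OSS score} $(s,\sqrt\kappa\,\bar s)$, and the \emph{OSS tangent space} is the closed
linear span of these pairs. An $\bR^p$-valued pair $(a,b)$ is an \emph{OSS efficient
influence function} if its components lie in this space and, along every path,
\[
\frac{d}{dt}\theta(\bP_t)\Big|_{t=0}=\E[as]+\sqrt\kappa\,\E[b\bar s].
\]
\end{definition}

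Our pair $(a,b)$ is written as $a(z_1)+b(x_2)$ in the main text of \citet{xu2025}, and as
$a(z_1)+\sqrt\kappa\,b(x_2)$ in their appendix.

\begin{theorem}
\label{thm:main}
Suppose that $\theta$ has efficient influence function $\vp$ at $\bP^*$ relative to the
model \eqref{eq:model}, and that $N/(n+N)\to\gamma\in(0,1)$. Define
\[
a^*=\vp-\gamma\bar\vp,\qquad b^*=\sqrt{\gamma(1-\gamma)}\,\bar\vp,\qquad
\Sigma^*=\Var[a^*]+\Var[b^*].
\]
\begin{enumerate}
\item[(i)] The pair $(a^*,b^*)$ is the unique OSS efficient influence function, and
\begin{equation}
\label{eq:bound}
\Sigma^*=\Var[\vp]-\gamma\Var[\bar\vp]=\Var[\vp-\bar\vp]+(1-\gamma)\Var[\bar\vp].
\end{equation}
\item[(ii)] If $\hat\theta$ is regular and its limit $V$ has finite second moments, then
$\Var[V]\succeq\Sigma^*$. Equality holds if and only if
$\sqrt n(\hat\theta-\theta^*)=\E[V]+L_n(a^*,b^*)+o_p(1)$.
\item[(iii)] If $\hat\theta$ is regular and asymptotically linear with influence function
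$(a,b)$, then $\Var[a]+\Var[b]\succeq\Sigma^*$. Equality holds if and only if
$(a,b)=(a^*,b^*)$ almost surely.
\end{enumerate}
\end{theorem}

Parts (i) and (iii) are Theorem~4.1 of \citet{xu2025}, together with the statement about
estimators that makes $\Sigma^*$ a lower bound.

\subsection{Connection with missing data}

Under any $\bP\in\sP$, the data $\sD_n$ can be generated by drawing $Z_1,\dots,Z_m$
i.i.d.\ from $\bP$ and hiding the last $N$ labels. We use this representation from now
on. An OSS estimator is then a statistic of an ordinary i.i.d.\ sample, and the relevant
score is
\[
\Delta_n(s)=\frac1{\sqrt n}\sum_{i=1}^{m}s(Z_i).
\]
No random missingness indicator is introduced, so there is no second sampling scheme to
compare with the first.

The first lemma is the only place where the form of the model matters.

\begin{lemma}
\label{lem:marginal}
In the model \eqref{eq:model}, if $s\in\sT$, then $\bar s\in\sT$.
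\end{lemma}

The second lemma describes how a bounded statistic responds to a local change in the
distribution.

\begin{lemma}
\label{lem:product}
Consider a path with score $s$, and measurable functions $F_n$ of $(Z_1,\dots,Z_m)$ with
$|F_n|\le1$. Write $\E_t$ for expectation under $\bP_t$. For every $h>0$,
\[
\limsup_{n\to\infty}\big|\E_{h/\sqrt n}[F_n]-\E[F_n]-h\,\E[F_n\Delta_n(s)]\big|
\le\lambda h^2\,\E[s^2].
\]
\end{lemma}

Regularity says exactly how an estimator responds to such a change.
Lemma~\ref{lem:product} therefore determines the limiting covariance of a bounded
function of the estimator with $\Delta_n(s)$, for every $s\in\sT$.
Lemma~\ref{lem:marginal} allows the choice $s=a^*$. Since the estimator does not see the
hidden labels, we may average them out of $\Delta_n(a^*)$, and what remains is
$L_n(a^*,b^*)$ up to a negligible error.

\section{Discussion}
\label{sec:discussion}

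The proof uses \eqref{eq:model} only to place the components of $\bar\vp$ in $\sT$.
Theorem~\ref{thm:main} therefore holds in any model with that property. Like the
original theorem, it requires $\gamma<1$; here this keeps $\lambda$ finite. The argument
gives the variance bound and its equality case, but not a convolution representation of
$V$. We have not revisited the other results of \citet{xu2025}, such as the analysis of
their safe and efficient estimators.

\appendix

\section{Proof of main results}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each assertion follows from the same assertion for the scalar functionals $e^\top\theta$,
$e\in\bR^p$, whose efficient influence functions are $e^\top\vp$. We therefore take $p=1$.

\medskip\noindent\emph{Step 1: the efficient influence function.}
By Lemma~\ref{lem:marginal}, $a^*\in\sT$. Since $\bar a^*=(1-\gamma)\bar\vp$, we have
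$b^*=\sqrt\kappa\,\bar a^*$. The map $s\mapsto(s,\sqrt\kappa\,\bar s)$ is linear and
bounded, so $(a^*,b^*)$ lies in the OSS tangent space. Moreover,
$\sqrt\kappa\,b^*=\gamma\bar\vp$ and $\E[\bar\vp\bar s]=\E[\bar\vp s]$, so
\begin{equation}
\label{eq:gradient}
\E[a^*s]+\sqrt\kappa\,\E[b^*\bar s]=\E[\vp s]\qquad\text{for all }s\in L_0^2(\bP^*).
\end{equation}
By \eqref{eq:pathwise}, $(a^*,b^*)$ is thus an OSS efficient influence function. The
difference of two such functions both lies in the OSS tangent space and is orthogonal to
it, which gives uniqueness. Taking $s=a^*$ in \eqref{eq:gradient} gives
\[
\Sigma^*=\E[\vp a^*]=\Var[\vp]-\gamma\Var[\bar\vp].
\]
Since $\Var[\vp]=\Var[\vp-\bar\vp]+\Var[\bar\vp]$, this proves (i).

\medskip\noindent\emph{Step 2: covariance with the scores.}
Let $\hat\theta$ be as in (ii), and put $W=V-\E[V]$ and
$W_n=\sqrt n(\hat\theta-\theta^*)-\E[V]$. For $k\ge1$, let $f_k(w)=k\sin(w/k)$, a bounded
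approximation to the identity map. Consider a path with score $s$. By regularity and
\eqref{eq:pathwise}, $W_n\wto W+h\E[\vp s]$ under $\bP_{h/\sqrt n}$. Apply
Lemma~\ref{lem:product} to $F_n=f_k(W_n)/k$ and multiply by $k/h$:
\[
\limsup_{n\to\infty}\left|\E[f_k(W_n)\Delta_n(s)]
-\frac{\E[f_k(W+h\E[\vp s])]-\E[f_k(W)]}{h}\right|\le k\lambda h\,\E[s^2].
\]
Letting $h\downarrow0$, and using $|f_k'|\le1$ for dominated convergence, we obtain
\begin{equation}
\label{eq:cov}
\lim_{n\to\infty}\E[f_k(W_n)\Delta_n(s)]=\E[\vp s]\;\E[f_k'(W)].
\end{equation}
Both $\E[f_k(W_n)\Delta_n(s)]$ and the right side are linear in $s$, and both are bounded
by a multiple of $\E[s^2]^{1/2}$ uniformly in $n$, because
$\E[\Delta_n(s)^2]=(m/n)\E[s^2]$. Hence \eqref{eq:cov} holds for every $s\in\sT$.

\medskip\noindent\emph{Step 3: the lower bound.}
Take $s=a^*$ in \eqref{eq:cov}. Since $W_n$ is a function of $\sD_n$, we may replace
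$\Delta_n(a^*)$ by
\[
\E[\Delta_n(a^*)\mid\sD_n]=L_n\big(a^*,\sqrt{N/n}\;\bar a^*\big).
\]
This differs from $S_n:=L_n(a^*,b^*)$ by a term tending to zero in $L^2$. Therefore
$\E[f_k(W_n)S_n]\to\Sigma^*\,\E[f_k'(W)]$. Also $\E[S_n^2]=\Sigma^*$, so expanding the
square gives
\[
0\le r_k:=\lim_{n\to\infty}\E\big[\{f_k(W_n)-S_n\}^2\big]
=\E[f_k(W)^2]-2\Sigma^*\,\E[f_k'(W)]+\Sigma^*.
\]
As $k\to\infty$, we have $f_k(w)\to w$ and $f_k'(w)\to1$, with $|f_k(w)|\le|w|$ and
$|f_k'|\le1$. By dominated convergence, $r_k\to\Var[V]-\Sigma^*$. Thus
$\Var[V]\ge\Sigma^*$.

If equality holds, then $r_k\to0$. For $\epsilon>0$, the portmanteau theorem and Markov's
inequality give
\[
\limsup_{n\to\infty}\Pr(|W_n-S_n|>2\epsilon)
\le\Pr(|W-f_k(W)|\ge\epsilon)+r_k/\epsilon^2.
\]
The right side tends to zero as $k\to\infty$, so $W_n=S_n+o_p(1)$. Conversely, this
expansion implies $W\sim N(0,\Sigma^*)$. This proves (ii).

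In (iii), $V\sim N(0,\Var[a]+\Var[b])$, so (ii) gives the inequality. Equality holds if
and only if $L_n(a-a^*,b-b^*)=o_p(1)$. By the central limit theorem, this means that
$a=a^*$ and $b=b^*$ almost surely.
\end{proof}

\section{Technical lemmas}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:marginal}]
The map $s\mapsto\bar s$ is linear and bounded, so we may assume that $s$ is the score of
a path $\{\bP_t\}$. Let $\bP_{t,X}$ be the marginal of $\bP_t$. By \eqref{eq:model},
$\bP_{t,X}\bP^*_{Y\mid X}\in\sP$. We show that this sub-model is a path with score
$\bar s$.

For $g\in L^2(\nu)$, write $[g]=\E_\nu[g^2\mid X]^{1/2}$. Then $[g]$ and $g$ have the same
$L^2(\nu)$ norm, and the conditional triangle inequality gives
$\big|[g]-[g']\big|\le[g-g']$. Hence \eqref{eq:dqm} implies
$[\xi_t]=[\xi+\tfrac t2s\xi]+o(t)$ in $L^2(\nu)$. By Bayes' formula,
\[
\frac{[\xi+\tfrac t2s\xi]-[\xi]}{t}
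=[\xi]\,\frac{\big(1+t\bar s+\tfrac{t^2}4\E[s^2\mid X]\big)^{1/2}-1}{t}
\longrightarrow\tfrac12\bar s\,[\xi]\qquad\nu\text{-a.e.}
\]
The left side is bounded in absolute value by $\frac12[s\xi]\in L^2(\nu)$, so the
convergence also holds in $L^2(\nu)$. Thus $[\xi_t]=[\xi]+\frac t2\bar s\,[\xi]+o(t)$.
Finally, $[\xi_t]$ is the root density of $\bP_{t,X}$ with respect to the marginal
$\nu_X$, and hence of $\bP_{t,X}\bP^*_{Y\mid X}$ with respect to
$\nu_X\bP^*_{Y\mid X}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
Let $t=h/\sqrt n$ and $c=\lambda h^2\E[s^2]/8$. Since $\xi_t$ and $\xi$ are unit vectors
in $L^2(\nu)$ and $\E[s]=0$, \eqref{eq:dqm} gives
\[
\rho:=\ip{\xi_t}{\xi}=1-\tfrac12\norm{\xi_t-\xi}^2=1-\tfrac{t^2}8\E[s^2]+o(t^2),
\qquad \ip{\xi_t}{s\xi}=\tfrac t2\E[s^2]+o(t).
\]
In $L^2(\nu^m)$, define
\[
u=\prod_{i=1}^m\xi_t(z_i),\qquad v=\prod_{i=1}^m\xi(z_i),\qquad
w=\tfrac h2\Delta_n(s)\,v.
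\]
Then $\norm u=\norm v=1$, $\ip vw=0$ and $\norm w^2\to2c$. The two remaining inner
products factor over the coordinates:
\[
\ip uv=\rho^m\to e^{-c},\qquad
\ip uw=\tfrac{mt}2\,\rho^{m-1}\ip{\xi_t}{s\xi}\to2c\,e^{-c}.
\]
Using $e^{-c}\ge1-c$, we obtain
\[
\norm{u-v}^2\to2(1-e^{-c})\le2c,\qquad
\norm{u-v-w}^2\to2(1-e^{-c})-4c\,e^{-c}+2c\le4c^2.
\]
The quantity to be bounded is the absolute value of
\[
\int F_n\,(u^2-v^2-2vw)\,d\nu^m=\int F_n\,\{2v(u-v-w)+(u-v)^2\}\,d\nu^m.
\]
By the Cauchy--Schwarz inequality, it is at most $2\norm{u-v-w}+\norm{u-v}^2$. The limit
of this expression is at most $6c\le\lambda h^2\E[s^2]$.
\end{proof}

\end{document}
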